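\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, url}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\left| #1\right|}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\ang}[1]{\left\langle #1\right\rangle}
\newcommand{\cut}[2]{\left\| #1\right\|_{\square(#2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{The nonlinear Roth theorem without concatenation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Peluse and Prendiville that a subset of $\{1,\dots,N\}$ with no nontrivial progression $x,x+y,x+y^2$ has density $O((\log\log N)^{-c})$. The new idea is to compare dual functions belonging to different ranges of $y$. This removes the need for concatenation, for higher Gowers norms and for a density increment, and it gives the exponent $c=1/200$.
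\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Bergelson and Leibman \cite{BL} proved that every set of integers of positive upper density contains a progression $x, x+p_1(y),\dots,x+p_m(y)$ with $y\neq0$, whenever the polynomials $p_i\in\Z[y]$ vanish at zero. Their proof gives no bounds, and Gowers \cite[Problem 11.4]{Gowers} asked for one that does. The first case involving polynomials of different degrees was settled by Peluse and Prendiville \cite{PP}. The purpose of this paper is to give a much shorter proof of their theorem.

\begin{theorem}[Peluse--Prendiville]\label{main}
There is an absolute constant $c>0$ with the following property. If $N\geq3$ and $A\subset\{1,\dots,N\}$ is free of configurations
\begin{equation}\label{config}
x,\ x+y,\ x+y^2\qquad(y\neq0),
\end{equation}
then $|A|\ll N(\log\log N)^{-c}$.
\end{theorem}

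\begin{remark}
We obtain $c=1/200$. The value recorded in \cite{PP} is $2^{-150}$.
\end{remark}

The argument of \cite{PP} has four parts. PET induction bounds the number of configurations by an average of box norms. A quantitative concatenation theorem bounds this average by a $U^5$-norm. Degree lowering, a method introduced by Peluse \cite{PeluseFF} in finite fields, descends from $U^5$ to $U^1$. The resulting inverse theorem then drives a density increment. There are expository accounts in \cite{PrendivilleExp, PeluseNotes}. The method has since given a polylogarithmic bound \cite{PPpolylog} and has been extended to longer progressions \cite{PeluseZ}, and concatenation is now available in great generality \cite{KKL}. A recent preprint of Zhao \cite{Zhao} proposes another route, through quadratic Bohr sets and a relative $U^3$ inverse theorem.

We exploit the fact that a set lacking \eqref{config} lacks it for every range of $y$. The count of configurations turns out to be far easier to estimate on average over many well-separated ranges than on any one of them. Doing so yields the following, from which Theorem \ref{main} is immediate.

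\begin{theorem}[A small popular difference]\label{popular}
Let $K\geq2$ and $N\geq1$ be integers, and let $f:\Z/N\Z\to[0,1]$ have mean $\delta$. Then there is an integer $y$ with $2\leq y\leq\exp\exp(O(K^2\log K))$ such that
\[
\E_{x\in\Z/N\Z}\,f(x)f(x+y)f(x+y^2)\geq\delta^3-O(K^{-1/32}).
\]
\end{theorem}

Our proof assumes nothing beyond the Cauchy--Schwarz inequality and Parseval's identity; the form of Weyl's inequality that we need is proved in an appendix. What is new is the proof rather than the statement. A qualitative form of Theorem \ref{popular} is due to Frantzikinakis and Kra \cite{FK}, and popular differences are found with better bounds by Peluse, Prendiville and Shao \cite{PPS}, building on \cite{PP}. Because we average over ranges, we recover neither the single-range inverse theorem of \cite{PP} nor the sharper bound of \cite{PPpolylog}.

Several ingredients are borrowed. Lemma \ref{dual lemma} and Step 2 of Lemma \ref{two scales} are versions of the two basic steps of degree lowering \cite{PeluseFF, PP}, the second being called dual--difference interchange in \cite{PP}. The argument closest in spirit to ours is Frantzikinakis's ergodic adaptation of degree lowering \cite{Fra}. It is qualitative and works with a weak limit of dual functions, and our comparison of two ranges can be viewed as a finite substitute for that limit. Van der Corput differencing with very short shifts is used, for instance, in \cite{PrendivilleHom}. The pigeonholing of scales in Lemma \ref{stability} is of the kind used by Bourgain \cite{Bourgain} in the reals and by Lyall and Magyar \cite{LM} in the integers.

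We deduce Theorem \ref{main} from Theorem \ref{popular} in \S\ref{sec:density}, and set up the ranges for $y$ in \S\ref{sec:scales}. Dual functions are studied one at a time in \S\ref{sec:dual} and in pairs in \S\ref{sec:lowering}, which contains the main step. The proof of Theorem \ref{popular} is completed in \S\ref{sec:popular}.

\subsection{Notation}

\subsubsection{Standard conventions}
Put $[X]:=\{1,\dots,\lfloor X\rfloor\}$ and $d\cdot[X]:=\{dm:m\in[X]\}$, and let $\E_{s\in S}$ denote the average over a finite set $S$. For $\alpha\in\T:=\R/\Z$, let $e(\alpha):=e^{2\pi i\alpha}$ and let $\norm{\alpha}$ be the distance from $\alpha$ to zero. A finitely supported function on $\Z$ has Fourier transform $\hat f(\alpha):=\sum_xf(x)e(-\alpha x)$. The statements $U\ll V$ and $U=O(V)$ both mean that $|U|\leq CV$ for an absolute constant $C$.

\subsubsection{Local conventions}
Unless we say otherwise, functions are real-valued and defined on $\Z/N\Z$, and we identify them with $N$-periodic functions on $\Z$. A function is \emph{1-bounded} if its values lie in $[-1,1]$. In $\E_x$ the variable $x$ ranges over $\Z/N\Z$, and we write $\ang{f,g}:=\E_xf(x)g(x)$ and $\norm{f}_2:=\ang{f,f}^{1/2}$.

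\subsection{An outline of our argument}

Configurations with $y$ in a progression $P$ are counted by $\ang{f,F_P}$, where $F_P$ is the dual function
\[
F_P(x):=\E_{y\in P}\,g(x+y)h(x+y^2).
\]
Take $P=[M]$ for the moment. Two things are easy to do with $F_P$.
\begin{itemize}
\item[(a)] If a function correlates with $F_P$, then one van der Corput step with short shifts places it in a four-term \emph{linear} configuration. This gives information about the function on intervals of length up to about $M$.
\item[(b)] By Weyl's inequality, the large Fourier coefficients of $F_P$ lie on major arcs. Since $F_P$ involves shifts of size $M^2$, this calculation applies on intervals of length at least about $M^2$.
\end{itemize}
Degree lowering needs both kinds of information on the same intervals. In \cite{PP}, the gap between $M$ and $M^2$ is bridged by concatenation.

Suppose, however, that $f$ correlates with $F_P$ for each of many progressions $P$ of very different lengths. By Cauchy--Schwarz, two of these dual functions correlate with each other, say $F_P$ and $F_{P'}$ with $P'$ much shorter than $P$. We can now use (a) for $P$ and (b) for $P'$, and there is no gap. A few changes of variable then show that $g$ has large local cut norm, which is a local form of the $U^2$-norm.

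We next repeat the trick, with blocks of progressions in place of single progressions and with the dual functions attached to the position $x+y$. This allows us to replace $g$ by a local average of itself. What remains is essentially a count of pairs $x,x+y^2$, which Weyl's inequality handles directly.

We use $O(K^2)$ progressions, and all errors are negative powers of $K$. Each progression raises our parameters to a power $O(K)$, which accounts for the double logarithm in Theorem \ref{main}.

\section{The density bound}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{main} given Theorem \ref{popular}]
We may assume that $N$ is large. View $A$ as a subset of $\Z/2N\Z$, and apply Theorem \ref{popular} to its indicator function with $K:=\lfloor(\log\log N)^{12/25}\rfloor$. Since $K^2\log K=o(\log\log N)$, the resulting $y$ satisfies $2\leq y\leq N^{1/2}$. If $x\in A$, then $x+y$ and $x+y^2$ lie in $[2N]$, so a configuration modulo $2N$ with this value of $y$ is a configuration in the integers. There are none, and therefore $(|A|/2N)^3\ll K^{-1/32}$. Hence
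\[
|A|\ll NK^{-1/96}\ll N(\log\log N)^{-1/200}.\qedhere
\]
\end{proof}

\section{A hierarchy of progressions}\label{sec:scales}

From now on $K\geq2$ is fixed and $n:=2K(K+1)$. We refer to the indices $0,1,\dots,n$ as \emph{scales}. Define moduli by
\begin{equation}\label{moduli}
q_0:=1,\qquad q_{i+1}:=q_i^2\prod_{k\in q_i\cdot[K]}2k(2k-1),
\end{equation}
and for each scale $i$ set
\[
X_i:=q_n^{8^{n-i}},\qquad P_i:=\{y\in[X_i]:q_i\mid y\}.
\]
Thus $P_0\supset P_1\supset\dots\supset P_n$ and $|P_i|=X_i/q_i$. For $i<n$ we have
\begin{equation}\label{sizes}
X_i=X_{i+1}^8\qquad\text{and}\qquad Kq_i\leq q_{i+1}\leq X_{i+1}.
\end{equation}
Since $2Kq_{i+1}\leq(2Kq_i)^{2K+3}$, we also have
\begin{equation}\label{top scale}
X_0\leq(2K)^{(16K+24)^n}\leq\exp\exp(O(K^2\log K)).
\end{equation}

For $i<n$, call an integer $m$ \emph{negligible at scale $i$} if $q_i\mid m$ and $|m|\leq X_{i+1}^7$. For example, every element of $P_{i+1}$ is negligible at scale $i$. For such $m$, the sets $P_i$ and $P_i+m$ differ in at most $2|P_i|/K$ elements, so
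\begin{equation}\label{shift}
\E_{y\in P_i}v(y+m)=\E_{y\in P_i}v(y)+O(1/K)
\end{equation}
for any scalar or vector sequence $v(y)$ of size $O(1)$.

Let $\mu_i$ be the distribution of $u-u'$, where $u$ and $u'$ are independent and uniform in $P_i$. Then
\[
f*\mu_i(x)=\E_{u,u'\in P_i}f(x+u-u'),\qquad\hat\mu_i(\alpha)=\abs{\E_{u\in P_i}e(\alpha u)}^2,
\]
and convolution with $\mu_i$ is self-adjoint. If $f$ is 1-bounded and $m$ is negligible at scale $i$, then \eqref{shift} gives
\begin{equation}\label{smooth}
f*\mu_i(x+m)=f*\mu_i(x)+O(1/K).
\end{equation}

We repeatedly use the following inequality, which comes from expanding the square. If $v_1,\dots,v_K$ are vectors of norm $O(1)$ in an inner product space, then
\begin{equation}\label{orth}
\norm{\E_{r\in[K]}v_r}^2\ll\frac1K+\max_{r<r'}\abs{\ang{v_r,v_{r'}}}.
\end{equation}

\begin{lemma}[van der Corput inequality]\label{vdc}
Let $i<n$, and let $d$ be a positive multiple of $q_i$ with $Kd\leq X_{i+1}^7$. If $v$ maps $\Z$ to the unit ball of a real or complex inner product space, then
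\[
\norm{\E_{y\in P_i}v(y)}^2\ll\frac1K+\max_{k\in d\cdot[K]}\abs{\E_{y\in P_i}\ang{v(y),v(y+k)}}.
\]
\end{lemma}

\begin{proof}
By \eqref{shift} and Cauchy--Schwarz, the left-hand side is at most
\[
\E_{y\in P_i}\norm{\E_{k\in d\cdot[K]}v(y+k)}^2+O(1/K).
\]
Apply \eqref{orth} to the $K$ functions $y\mapsto v(y+k)$ on $P_i$. In the inner product of those indexed by $k<k'$, use \eqref{shift} to replace $y$ by $y-k$.
\end{proof}

The next lemma is classical. A proof is given in Appendix \ref{sec:weyl}.

\begin{lemma}[Weyl's inequality]\label{weyl}
Let $i<n$ and $\alpha,\beta\in\T$. Then either
\[
\E_{y\in P_i}e(\alpha y+\beta y^2)\ll K^{-1/2},
\]
or both $\norm{q_{i+1}\alpha}$ and $\norm{q_{i+1}\beta}$ are at most $X_{i+1}^{-3}$.
\end{lemma}

We use the second alternative through the implication
\begin{equation}\label{major}
\norm{q_{i+1}\alpha}\leq X_{i+1}^{-3}\quad\Longrightarrow\quad\norm{\alpha y},\ \norm{\alpha y^2}\leq1/K\ \text{ for all }y\in P_{i+1}.
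\end{equation}

\section{Dual functions and the cut norm}\label{sec:dual}

The counting operator at scale $i$ is
\[
\Lambda_i(f,g,h):=\E_x\E_{y\in P_i}f(x)g(x+y)h(x+y^2).
\]
It equals both $\ang{f,F_i}$ and $\ang{g,G_i}$, where
\begin{equation}\label{duals}
\begin{split}
F_i(x)&:=\E_{y\in P_i}\,g(x+y)h(x+y^2),\\
G_i(x)&:=\E_{y\in P_i}\,f(x-y)h(x-y+y^2).
\end{split}
\end{equation}
A \emph{dual function of scale $i$} is any function of either form, with $f,g,h$ 1-bounded.

Define the \emph{cut norm} at scale $i$ by
\[
\cut{f}{i}:=\sup_{x,a,b}\abs{\E_{s,t\in P_i}f(x+s+t)a(s)b(t)},
\]
where the supremum is over $x\in\Z$ and $a,b:P_i\to[-1,1]$. This is a translation-invariant seminorm, so convolution with any $\mu_l$ does not increase it.

When it is tested on a longer progression than its own, a dual function is close to its average along a shorter one.

\begin{lemma}[Smoothing a dual function]\label{dual lemma}
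Let $i<j<l$ be scales, and let $D$ be a dual function of scale $j$. Then
\[
\cut{D-D*\mu_l}{i}\ll K^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $R:=D-D*\mu_l$ and
\[
D(x)=\E_{y\in P_j}\,g(x+p_1(y))h(x+p_2(y)),
\]
where $(p_1,p_2)$ is $(y,y^2)$ or $(-y,y^2-y)$. A translate of a dual function is a dual function, so it suffices to bound $\E_{s,t\in P_i}R(s+t)a(s)b(t)$. This expression involves $g$ and $h$ only at multiples of $q_i$ in $[-3X_i,3X_i]$. We may therefore redefine them to be zero at all other integers. They are now functions on $\Z$ supported on $O(|P_i|)$ points, and
\[
\hat R(\theta)=\int_\T\hat g(\theta-\beta)\hat h(\beta)\,\bigl(1-\hat\mu_l(\theta)\bigr)\,\E_{y\in P_j}e\bigl((\theta-\beta)p_1(y)+\beta p_2(y)\bigr)\intd\beta.
\]
The phase is either $(\theta-\beta)y+\beta y^2$ or $-\theta y+\beta y^2$. In both cases, Lemma \ref{weyl} and \eqref{major} show that either the average over $y$ is $O(K^{-1/2})$, or $\norm{\theta u}\leq2/K$ for all $u\in P_{j+1}$. Since $P_l\subset P_{j+1}$, the latter implies that $1-\hat\mu_l(\theta)\ll1/K$. By Cauchy--Schwarz and Parseval, it follows that
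\[
\sup_\theta|\hat R(\theta)|\ll K^{-1/2}|P_i|.
\]
Extend $a$ and $b$ by zero outside $P_i$. Using Cauchy--Schwarz and Parseval again,
\[
\sum_{s,t}R(s+t)a(s)b(t)=\int_\T\hat R(\theta)\hat a(-\theta)\hat b(-\theta)\intd\theta\ll K^{-1/2}|P_i|^2.\qedhere
\]
\end{proof}

\section{Degree lowering across two scales}\label{sec:lowering}

\begin{lemma}[Correlation of dual functions]\label{two scales}
Let $g$ and $h$ be 1-bounded, and let $i,j,l$ be scales with $i+2\leq j\leq l-2$. Then the functions $F_i$ and $F_j$ of \eqref{duals} satisfy
\[
\abs{\ang{F_i,F_j}}^4\ll\cut{g}{l}+K^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $\E_{x,y}$ for $\E_x\E_{y\in P_i}$. In such an average we may translate $x$ freely. By \eqref{shift}, we may also translate $y$ by any integer negligible at scale $i$, at a cost of $O(1/K)$.

\smallskip
\noindent\emph{Step 1: a linear configuration.}
Expanding $F_i$ and translating $x$ gives
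\[
\ang{F_i,F_j}=\ang{h,\E_{y\in P_i}v(y)},
\]
where $v(y)$ is the function $x\mapsto F_j(x-y^2)g(x+y-y^2)$. Apply Cauchy--Schwarz, then Lemma \ref{vdc} with $d=q_i$, and translate $x$ by $y^2$. We obtain $k\in q_i\cdot[K]$ such that
\begin{equation}\label{step1}
\abs{\ang{F_i,F_j}}^2\ll|\Sigma|+1/K,
\end{equation}
where
\begin{gather*}
\Sigma:=\E_{x,y}\,F_j(x)\,g(x+y)\,F_j(x-2ky-k^2)\,g(z),\\
z=z(x,y):=x-(2k-1)y+k-k^2.
\end{gather*}

\smallskip
\noindent\emph{Step 2: removing the third factor.}
Substitute $(x,y)\mapsto(x+2kt,\,y+t)$ in $\Sigma$, and average over $t\in P_l$. This fixes the third factor and sends $z$ to $z+t$. On expanding the first copy of $F_j$, we see that $|\Sigma|$ is at most $O(1/K)$ plus
\[
\E_{x,y}\E_{w\in P_j}\Bigl|\E_{t\in P_l}\,g(x+2kt+w)\,h(x+2kt+w^2)\,g(x+y+(2k+1)t)\,g(z+t)\Bigr|.
\]
We apply Cauchy--Schwarz, which duplicates $t$ but not $w$. Given $t,t'\in P_l$ and an integer $m$, write $g^{(m)}(x):=g(x+mt)g(x+mt')$, and define $h^{(m)}$ likewise. The outcome is
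\begin{equation}\label{step2}
|\Sigma|^2\ll\E_{t,t'\in P_l}|T(D)|+1/K,
\end{equation}
where $D$ and $T$ depend on $t,t'$ and are given by
\begin{align*}
D(x)&:=\E_{w\in P_j}\,g^{(2k)}(x+w)\,h^{(2k)}(x+w^2),\\
T(\phi)&:=\E_{x,y}\,\phi(x)\,g^{(2k+1)}(x+y)\,g^{(1)}(z).
\end{align*}
Note that $D$ is again a dual function of scale $j$. Split it as $D=R+D'$, where $D':=D*\mu_{j+1}$.

\smallskip
\noindent\emph{Step 3: the contribution of $R$.}
For $u,u'\in P_{i+1}$, substitute
\[
(x,y)\mapsto\Bigl(x+u+u',\ y-u+\frac{u'}{2k-1}\Bigr)
\]
in $T(R)$. The shift in $y$ is negligible at scale $i$, because $(2k-1)q_i$ divides $q_{i+1}$ by \eqref{moduli}. The new value of $x+y$ does not depend on $u$, and the new value of $z$ is $z+2ku$, which does not depend on $u'$. For fixed $x$ and $y$, the average over $u$ and $u'$ is therefore at most $\cut{R}{i+1}$ in modulus. Since $i+1<j$, Lemma \ref{dual lemma} gives
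\begin{equation}\label{step3}
T(R)\ll K^{-1/2}.
\end{equation}

\smallskip
\noindent\emph{Step 4: the contribution of $D'$.}
For $s\in P_l$, substitute
\[
(x,y)\mapsto\Bigl(x+\frac{s}{2k},\ y-\frac{s}{2k}\Bigr)
\]
in $T(D')$. This fixes $x+y$ and sends $z$ to $z+s$. By \eqref{moduli} and the assumption $l\geq j+2$, we have $2k\mid q_{j+1}$ and $q_{j+1}^2\mid q_l$. So $s/(2k)$ is negligible at scale $j+1$, and hence also at scale $i$. In particular $D'(x)$ changes by only $O(1/K)$, by \eqref{smooth}. Averaging over $s$, and noting that $z$ is uniformly distributed modulo $N$, we obtain
\[
|T(D')|\leq\E_x\abs{\E_{s\in P_l}\,g(x+s+t)g(x+s+t')}+O(1/K).
\]
For fixed $x$ and $t'$, take $a(s):=g(x+s+t')$ in the definition of the cut norm, and take $b(t)$ to be the sign of the average over $s$. This shows that
\begin{equation}\label{step4}
\E_{t,t'\in P_l}|T(D')|\leq\cut{g}{l}+O(1/K).
\end{equation}
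The lemma follows from \eqref{step1}--\eqref{step4}.
\end{proof}

For a set $I$ of scales, write $\Lambda_I:=\E_{i\in I}\Lambda_i$.

\begin{corollary}[Control by the cut norm]\label{cut control}
Let $l$ be a scale, and let $I$ be a set of $K$ even scales, each at most $l-2$. Then for 1-bounded $f,g,h$ we have
\[
\abs{\Lambda_I(f,g,h)}^8\ll\cut{g}{l}+K^{-1/2}.
\]
\end{corollary}

\begin{proof}
We have $|\Lambda_I(f,g,h)|\leq\norm{\E_{i\in I}F_i}_2$. Apply \eqref{orth} and Lemma \ref{two scales}.
\end{proof}

\section{The popular difference}\label{sec:popular}

Let $f:\Z/N\Z\to[0,1]$ have mean $\delta$. For $0\leq r\leq K$ put
\[
n_r:=2(K+1)r,\qquad\nu_r:=\mu_{n_r},\qquad f_r:=f*\nu_r.
\]
For $r\in[K]$, let $I_r$ be the block of $K$ even scales lying strictly between $n_{r-1}$ and $n_r$. We first show that, on average over the blocks, the middle function in our count may be smoothed.

\begin{lemma}[Smoothing the middle function]\label{middle}
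We have
\[
\E_{r\in[K]}\Lambda_{I_r}(f,f-f_r,f)\ll K^{-1/32}.
\]
\end{lemma}

\begin{proof}
Define $G_i$ by \eqref{duals} with $h=f$, and set $v_r:=\E_{i\in I_r}(G_i-G_i*\nu_r)$. Then $|v_r|\leq2$, and for every function $g$ we have
\begin{equation}\label{adjoint}
\ang{g,v_r}=\Lambda_{I_r}(f,g-g*\nu_r,f).
\end{equation}
Let $r<r'$ and put $l:=n_{r'-1}$. Every $i\in I_{r'}$ satisfies $l<i<n_{r'}$, so Lemma \ref{dual lemma} gives
\[
\cut{v_{r'}-v_{r'}*\nu_r}{l}\leq2\cut{v_{r'}}{l}\ll K^{-1/2}.
\]
Every element of $I_r$ is at most $l-2$, so Corollary \ref{cut control} applies to $I_r$, with the 1-bounded middle function $\frac14(v_{r'}-v_{r'}*\nu_r)$. By \eqref{adjoint}, it yields $\ang{v_{r'},v_r}\ll K^{-1/16}$. Hence $\norm{\E_{r\in[K]}v_r}_2\ll K^{-1/32}$ by \eqref{orth}. Now take $g=f$ in \eqref{adjoint} and average over $r$.
\end{proof}

The function $f_r$ is an average along a progression shorter than those in the block $I_r$. The next lemma lets us exchange it for $f_{r-1}$, which is an average along a longer one. It does the same for the average along squares
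\[
\tilde f_r(x):=\E_{i\in I_r}\E_{y\in P_i}f(x+y^2).
\]

\begin{lemma}[Most blocks are stable]\label{stability}
We have
\[
\E_{r\in[K]}\Bigl(\|f_r-f_{r-1}\|_2+\|\tilde f_r-f_{r-1}\|_2\Bigr)\ll K^{-1/2}.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, and Parseval's identity on $\Z/N\Z$, it suffices to prove that for each $\alpha\in\T$ we have
\[
\sum_{r\in[K]}\Bigl(\abs{\hat\nu_r(\alpha)-\hat\nu_{r-1}(\alpha)}^2+\abs{\E_{i\in I_r}\E_{y\in P_i}e(\alpha y^2)-\hat\nu_{r-1}(\alpha)}^2\Bigr)\ll1.
\]
Let $i_0$ be the least scale $i<n$ with $\norm{q_{i+1}\alpha}\leq X_{i+1}^{-3}$, or put $i_0:=n$ if there is none. Consider the averages $\E_{y\in P_i}e(\alpha y)$ and $\E_{y\in P_i}e(\alpha y^2)$. If $i<i_0$, both are $O(K^{-1/2})$ by Lemma \ref{weyl}. If $i>i_0$, both are $1+O(1/K)$ by \eqref{major}. So the $r$th summand is $O(1/K)$ unless $n_{r-1}\leq i_0\leq n_r$. There are at most two such exceptional $r$, and each contributes $O(1)$.
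\end{proof}

\begin{proof}[Proof of Theorem \ref{popular}]
Write $\approx$ for equality up to $O(K^{-1/32})$. Then
\begin{align*}
\E_{r\in[K]}\Lambda_{I_r}(f,f,f)
&\approx\E_{r\in[K]}\Lambda_{I_r}(f,f_r,f)&&\text{by Lemma \ref{middle}}\\
&\approx\E_{r\in[K]}\Lambda_{I_r}(f,f_{r-1},f)&&\text{by Lemma \ref{stability}}\\
&\approx\E_{r\in[K]}\langle f,f_{r-1}\tilde f_r\rangle&&\text{by \eqref{smooth}}\\
&\approx\E_{r\in[K]}\langle f,f_{r-1}^2\rangle&&\text{by Lemma \ref{stability}}.
\end{align*}
In the third line we used that $y\in P_i$ is negligible at scale $n_{r-1}$ when $i\in I_r$.

At every scale, $\ang{f,f*\mu_i}=\E_x\bigl(\E_{u\in P_i}f(x+u)\bigr)^2\geq\delta^2$. Since $f\geq0$, Cauchy--Schwarz gives
\[
\delta^4\leq\ang{f,f_{r-1}}^2\leq\delta\,\langle f,f_{r-1}^2\rangle.
\]
Thus $\E_{r\in[K]}\Lambda_{I_r}(f,f,f)\geq\delta^3-O(K^{-1/32})$. The left-hand side is a weighted average of the quantities $\E_xf(x)f(x+y)f(x+y^2)$ over $y\in P_2$, so one of these obeys the same lower bound. Finally $2\leq y\leq X_0$, and $X_0$ is bounded in \eqref{top scale}.
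\end{proof}

\appendix

\section{Weyl's inequality}\label{sec:weyl}

Let $M$ be a positive integer and let $\eta\leq1/4$. Then
\begin{equation}\label{multiples}
\norm{m\theta}\leq\eta\ \text{ for all }m\in[M]\quad\Longrightarrow\quad\norm{\theta}\leq\eta/M,
\end{equation}
because the hypothesis gives $\norm{m\theta}=m\norm{\theta}$ for all $m\in[M]$, by induction on $m$.

\begin{proof}[Proof of Lemma \ref{weyl}]
Put $Q:=q_{i+1}$ and $Y:=X_{i+1}$, so that $X_i=Y^8$ and $Kq_i\leq Q\leq Y$ by \eqref{sizes}. Suppose that $S:=\E_{y\in P_i}e(\alpha y+\beta y^2)$ satisfies $|S|\geq CK^{-1/2}$, where $C$ is a sufficiently large absolute constant.

Let $m\in[Y^6]$. Lemma \ref{vdc} with $d=mq_i$ provides $k\in q_i\cdot[K]$ such that
\[
\abs{\E_{y\in P_i}e(2mk\beta y)}\geq1/K.
\]
Summing the geometric series shows that $\norm{2mkq_i\beta}\leq K/|P_i|\leq Y^{-7}$. Since $2kq_i$ divides $Q$, we deduce that $\norm{mQ\beta}\leq Y^{-6}$. This holds for every $m\in[Y^6]$, so $\norm{Q\beta}\leq Y^{-12}$ by \eqref{multiples}.

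Now let $m\in[Y^3]$, so that $mQ$ is negligible at scale $i$. For $y\in P_i$ we have
\[
\norm{\beta(y+mQ)^2-\beta y^2}\leq m(2y+mQ)\norm{Q\beta}\leq3/Y\leq3/K.
\]
Hence \eqref{shift} gives $S=e(mQ\alpha)S+O(1/K)$. As $C$ is large, this forces $\norm{mQ\alpha}\leq1/4$. By \eqref{multiples} again, $\norm{Q\alpha}\leq Y^{-3}$.
\end{proof}

\end{document}
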